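\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Rotating and non-spherical black holes\\ with real non-commutative hair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vector model arising from gravity on a two-sheeted non-commutative space-time is studied beyond spherical symmetry. Its known black holes are static and not asymptotically Minkowskian, and in four dimensions their hair turns imaginary inside the horizon. It is proved that the Kerr black hole, and every Myers--Perry black hole in $D\ge4$ with arbitrary spins, carries a real spacelike hair which is analytic across the future horizon. This hair exists for every value of the coupling $\kappa$, has constant length and does not deform the metric. For hair which does deform the metric, all static black holes of warped product form are determined, and a necessary and sufficient condition for real hair is given. In four dimensions the horizon can be any closed Riemannian surface, and for $-4/3<\kappa<0$ each such surface is the horizon of a black hole whose hair is real down to the singularity.
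\end{abstract}

\section{Introduction}

One attraction of non-commutative geometry is that it produces matter out of pure gravity. If space-time is made of two copies of a manifold, the components of the metric which connect the copies appear as additional fields on a single sheet. Chamseddine, Felder and Fr\"ohlich obtained a massless scalar in this way \cite{CFF}. Klim\v{c}\'{\i}k, Pompo\v{s} and Sou\v{c}ek obtained a vector field $V^\alpha$ \cite{KPS}, whose action is, up to a divergence,
\begin{equation}
I=\int d^Dx\sqrt{-g}\left[2R-4\kappa\,\frac{V^\alpha V^\beta}{V^2}\,
\frac{\nabla_\alpha\nabla_\beta\sigma}{\sigma}\right],
\qquad \sigma=|V^2|^{-1/2}. \label{action}
\end{equation}
The geometry gives $\kappa=1$. Since $V^\alpha$ is a part of the non-commutative metric, it has to be real.

The black holes of this model were studied by Klim\v{c}\'{\i}k, Koln\'{\i}k and Pompo\v{s}, for $\kappa>0$ and with a static, spherically symmetric ansatz. In four dimensions they found that the hair becomes imaginary at a finite radius \cite{KKP1}. In $D=3$ and $D\ge5$ they found special solutions with real hair, and concluded that the defect is unavoidable only for $D=4$ \cite{KKP2}. They left open whether the divergence of $V^0$ at the horizon is a true singularity. Their solutions are asymptotically flat in the sense that the curvature decays, but the metric does not approach that of Minkowski space. We know of no later work on these black holes.

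In this paper we give up spherical symmetry. The main result is that all Myers--Perry black holes \cite{MP}, in every dimension $D\ge4$ and with any spins, carry a real analytic spacelike hair. In particular the four-dimensional theory with $\kappa=1$ has asymptotically Minkowskian, rotating black holes with no imaginary region at any $r>0$. The length of this hair is constant, so that it does not act back on the metric.

We also treat hair of varying length. We solve the field equations for static warped products over an arbitrary closed manifold, with no assumption on the direction or the angular dependence of $V^\alpha$. The finite-dimensional family of \cite{KKP2} is then replaced by one containing free functions, which in $D=4$ include the entire metric of the horizon. We decide which of these black holes have real hair, for all $\kappa\ne0$ in $D=4$ and for $\kappa>0$ in $D\ge5$. The divergence of $V^0$ turns out to be a coordinate effect.

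Hair that leaves the metric unchanged is known in other theories as stealth hair. On the Kerr metric it has been built from a Hamilton--Jacobi potential \cite{CCGS}, and in some vector-tensor theories a Killing vector provides it \cite{XML,KMM}. Closest to our construction is that of Franzin, Liberati and Mazza \cite{FLM}. They find a divergence-free timelike unit vector on the Kerr space-time by setting its polar component to zero and integrating along radial lines, and we make the same first step. Our equation is nonlinear and of second order, and its purely radial spacelike solutions are never real at infinity, so the rest of the argument is different. Horizons of arbitrary shape are known in five-dimensional Chern--Simons gravity \cite{DOT} and in a four-scalar model constructed for that purpose \cite{Sq}.

The field equations are written down in sec.~2 and solved in sec.~3, where the rotating problem is reduced to one ordinary differential equation. In sec.~4 we analyze the metrics and the hair and prove the existence theorem. Sec.~5 contains the conclusions and some open problems.

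\section{The field equations in $D$ dimensions}

Throughout, $n=D-2\ge2$ and $\kappa\ne0$, and the signature is $-+\cdots+$. Except in one remark, $V^\alpha$ is spacelike. We put
$$
f^\alpha=\sigma V^\alpha,\qquad f^\alpha f_\alpha=1,\qquad
P^{\alpha\beta}=f^\alpha f^\beta/\sigma .
$$
The equations of motion were derived in \cite{KKP1,KKP2}, with a multiplier $\Lambda$ for the norm of $f$. After the first of them is used in the last, they read
\begin{gather}
f^\beta\nabla_\beta\nabla_\alpha\sigma=-\Lambda\sigma f_\alpha, \label{eig}\\
\nabla_\alpha J^\alpha=0,\qquad
J^\alpha=\nabla_\beta(f^\alpha f^\beta)-2f^\alpha f^\beta\,\nabla_\beta\sigma/\sigma, \label{cons}\\
G^{\alpha\beta}=\kappa\left[\Lambda g^{\alpha\beta}
-2\nabla^{(\alpha}\sigma\,\nabla_\lambda P^{\beta)\lambda}
+\nabla_\lambda\big(P^{\alpha\beta}\nabla^\lambda\sigma\big)\right]. \label{ein}
\end{gather}
Thus $f$ is an eigenvector of the Hessian of $\sigma$. If $\sigma$ is constant, then $\Lambda=0$ and the system becomes
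\begin{equation}
R_{\alpha\beta}=0,\qquad \nabla_\alpha\nabla_\beta(f^\alpha f^\beta)=0,\qquad f^\alpha f_\alpha=1. \label{stealth}
\end{equation}
The coupling has dropped out, but a Ricci-flat metric solves the model only if it admits a real $f$ obeying the last two equations.

\section{The solution of the field equations}

\subsection{Static solutions with a general horizon}

Let $(\Sigma,\hat g)$ be a closed connected Riemannian manifold of dimension $n$, and write its scalar curvature as $n(n-1)k(x)$. We consider
\begin{equation}
ds^2=-N(\rho)\,dv^2+2\,dv\,d\rho+r(\rho)^2\,\hat g_{ij}(x)\,dx^idx^j,\qquad \sigma=\sigma(\rho). \label{warp}
\end{equation}
We assume that $N$, $r$ and $\sigma$ are analytic, that $r$ and $\sigma$ are not constant, and that $N$ has a simple zero $\rho_H$. Of $f$ we ask only that it be independent of $v$ and smooth, also at $\rho_H$.

Regularity at the horizon already fixes the form of the hair. Split $f=f_\parallel+f_\perp$, with $f_\parallel$ in the $(v,\rho)$ plane and $f_\perp$ tangent to $\Sigma$. The Hessian of $\sigma$ acts by
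\begin{equation}
f_\parallel\mapsto \tfrac12N'\sigma' f_\parallel+\sigma''f^\rho\,\nabla\rho,\qquad
f_\perp\mapsto \frac{Nr'}{r}\,\sigma' f_\perp. \label{hess}
\end{equation}
The first map has the eigenvalues $\frac12N'\sigma'$ and $\frac12N'\sigma'+N\sigma''$. Let $\sigma'$ vanish to order $j\ge0$ at $\rho_H$. The three eigenvalues, divided by $\sigma'$, tend there to $\frac12N'$, $(j+\frac12)N'$ and $0$. By (\ref{eig}) and continuity, either $f=f_\perp$ or $f=f_\parallel$ in a whole neighbourhood of the horizon.

If $f=f_\perp$, then $J^\rho=-Nr'/r$. Integrating (\ref{cons}) over $\Sigma$ shows that $r^{n-1}Nr'$ is constant. It vanishes at $\rho_H$, so $r$ is constant, which was excluded.

Hence $f=f_\parallel$. At the horizon $\nabla\rho$ is null, and a unit vector in the $(v,\rho)$ plane is neither parallel nor orthogonal to it. Then (\ref{eig}) and (\ref{hess}) force $\sigma''=0$. By analyticity this holds everywhere, and after a linear change of $\rho$ and $v$ we may put $\rho=\sigma$. The eigenvalues $N'/2$ and $Nr'/r$ meet at most at isolated values of $\sigma$, so $f_\perp=0$ everywhere. Eq.~(\ref{eig}) is now satisfied, with $\Lambda=-N'/2\sigma$.

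We introduce
$$
u(\sigma,x)=(f^\sigma)^2,\qquad Q=r^{n-1}N,\qquad Z=r'Q'-(n-1)k\,r^{n-2},
$$
and use the static time $t=v-\int d\sigma/N$ where $N\ne0$. Then
$$
P^\sigma{}_\sigma=\frac{u}{N\sigma},\qquad P^t{}_t=\frac{N-u}{N\sigma},\qquad
\nabla_\lambda P^{\sigma\lambda}=\frac1{r^n}\Big(\frac{r^nu}{\sigma}\Big)'-\frac{N'}{2\sigma},\qquad
\nabla_\lambda P^{i\lambda}=0 .
$$
No derivative along $\Sigma$ acts on $u$, because $P$ and $\nabla\sigma$ have no components along $\Sigma$. The $ti$ and $\sigma i$ components of (\ref{ein}) vanish on both sides. So does the $t\sigma$ component, whose right-hand side is proportional to $\nabla^\sigma\nabla_\sigma\sigma-\nabla^t\nabla_t\sigma=0$. There remain the difference of the two diagonal components in the $(t,\sigma)$ plane, the $ij$ components, the $\sigma\sigma$ component and the first integral of (\ref{cons}):
\begin{gather}
r''-\frac\kappa\sigma\,r'+\frac{\kappa\,r}{n\sigma^2}=0, \label{req}\\
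\frac{\hat G^i{}_j}{r^2}+\left[\frac{N''}2+(n-1)\frac{(Nr')'}{r}
+\frac{(n-1)(n-2)}2\,\frac{Nr'^2}{r^2}+\frac{\kappa N'}{2\sigma}\right]\delta^i_j=0, \label{ang}\\
\Big(\frac{r^nu}\sigma\Big)'=\frac{r^nN'}{2\sigma}-\frac{nZ}{2\kappa}, \label{ss}\\
\sigma\Big(\frac{r^nu}\sigma\Big)'-\frac{r^nu}\sigma-\frac{r^nN'}2=A(x). \label{first}
\end{gather}
Here $\hat G$ is the Einstein tensor of $\hat g$, and $A$ is an arbitrary function on $\Sigma$.

For $n\ge3$, Eq.~(\ref{ang}) requires $\hat g$ to be an Einstein metric, so that $k$ is constant. For $n=2$ the tensor $\hat G$ vanishes identically and {\em there is no condition on $\hat g$}. In both cases (\ref{ang}) and (\ref{req}) give
\begin{equation}
Q''+\frac\kappa\sigma\,Q'-\frac{(n-1)\kappa}{n\sigma^2}\,Q=(n-1)(n-2)\,k\,r^{n-3}. \label{Qeq}
\end{equation}
Eliminating the derivative of $u$ between (\ref{ss}) and (\ref{first}), we get
\begin{equation}
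u=-\frac{\sigma}{r^n}\big[A(x)+\Phi\big],\qquad \Phi=\frac{n\sigma Z}{2\kappa}. \label{u}
\end{equation}
This function satisfies (\ref{ss}), and therefore also (\ref{first}), exactly when
\begin{equation}
Z'=-\frac{\kappa\,r^nN'}{n\sigma^2}. \label{Zp}
\end{equation}
To verify (\ref{Zp}), differentiate $Z$ and substitute $r''$ and $Q''$ from (\ref{req}) and (\ref{Qeq}). The terms with $k$ and with $r'Q'$ cancel, and what is left is $-\kappa\,[rQ'-(n-1)r'Q]/n\sigma^2$, as required.

The general solution is therefore given by (\ref{u}) and
\begin{equation}
r=c_1\sigma^{\alpha_1}+c_2\sigma^{\alpha_2},\qquad
Q=k_1\sigma^{1-\alpha_2}+k_2\sigma^{1-\alpha_1}+Q_0, \label{sol}
\end{equation}
where $\alpha_1>\alpha_2$ are the roots of $\alpha^2-(1+\kappa)\alpha+\kappa/n$. The term $Q_0$ is a particular solution of (\ref{Qeq}). It is a finite sum of powers of $\sigma$, possibly with logarithms, and is zero if $(n-2)k=0$. For the round sphere and constant $A$ this is the solution of \cite{KKP2}. Evaluating the quadratic at $0$, $1/n$ and $1$ gives
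\begin{equation}
0<\alpha_2<\tfrac1n,\ \ \alpha_1>1\quad(\kappa>0);\qquad
\alpha_2<0,\ \ \tfrac1n<\alpha_1<1\quad(\kappa<0). \label{roots}
\end{equation}
We shall write $\delta=\alpha_1-\alpha_2$.

None of these metrics is asymptotically Minkowskian. Indeed, $\sigma$ is an affine parameter on radial light rays, and by (\ref{roots}) the radius never grows linearly in it. If instead $\sigma$ is constant and the hair is radial, the metric is that of Schwarzschild, $N=1-2M/r^{n-1}$, and (\ref{stealth}) gives $(r^nu)'-r^nN'/2={\rm const}$ for $u=(f^r)^2$. Then $u\to0$, and $f_t^2=u-N$ is negative at large $r$. Asymptotically Minkowskian solutions must thus be sought with a hair that is not radial.

\subsection{Rotating solutions}

We now take $\sigma$ constant and solve (\ref{stealth}) on the Myers--Perry metric. Let $m$ be the integer part of $(D-1)/2$, let $M>0$, and let $a_1,\dots,a_m\ge0$ be the rotation parameters. The direction cosines, which we call latitudes, obey $\mu_0^2+\sum_i\mu_i^2=1$, where $i=1,\dots,m$ and $\mu_0\equiv0$ for odd $D$. Put
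\begin{gather*}
\Pi=\prod_i(r^2+a_i^2),\qquad \Pi_i=\frac{\Pi}{r^2+a_i^2},\qquad
h=\begin{cases}\Pi,& D\text{ even},\\ \Pi/r,& D\text{ odd},\end{cases}\\
F=1-\sum_i\frac{a_i^2\mu_i^2}{r^2+a_i^2}=\mu_0^2+\sum_i\frac{r^2\mu_i^2}{r^2+a_i^2},\qquad
N=1-\frac{2Mr}{h}.
\end{gather*}
In ingoing Kerr--Schild coordinates the Ricci-flat metric is \cite{MP,GLPP}
\begin{align}
ds^2={}&-dt^2+F\,dr^2+\sum_i(r^2+a_i^2)(d\mu_i^2+\mu_i^2d\phi_i^2)+r^2d\mu_0^2\nonumber\\
&+\frac{1-N}{F}\Big(dt+F\,dr-\sum_ia_i\mu_i^2d\phi_i\Big)^2. \label{MP}
\end{align}
The first line is flat. The metric is analytic for $r>0$, including the horizons $N=0$, and $\sqrt{-g}$ is $hF$ times the volume element of the unit sphere. The inverse metric is
\begin{equation}
g^{-1}=-\partial_t^2+\sum_i\frac{\partial_{\phi_i}^2}{(r^2+a_i^2)\mu_i^2}
+\frac{\partial_r^2-(1-N)(\partial_r-\xi)^2}{F}+g^{-1}_{\rm lat}, \label{inv}
\end{equation}
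where $\xi=\partial_t+\sum_ia_i(r^2+a_i^2)^{-1}\partial_{\phi_i}$, and the latitude block $g^{-1}_{\rm lat}$ is the same as in flat space.

We look for a hair with no latitude components,
\begin{equation}
f_\alpha dx^\alpha=-E\,dt+\sum_iL_i\,\mu_i^2d\phi_i+(\zeta-p)\,dr,\qquad
p=E-\sum_i\frac{a_i\mu_i^2L_i}{r^2+a_i^2}, \label{ans}
\end{equation}
where $E$, $L_i$ and $\zeta$ depend on $r$ and the $\mu_i^2$. Note that $p=-f_\alpha\xi^\alpha$. The normalization of $f$ reads
\begin{equation}
N\zeta^2-2p\,\zeta+p^2=FS,\qquad S\equiv1+E^2-\sum_i\frac{\mu_i^2L_i^2}{r^2+a_i^2}. \label{norm}
\end{equation}
We compute the current from
\begin{equation}
J_\alpha=\frac1{\sqrt{-g}}\,\partial_\beta\big(\sqrt{-g}\,f_\alpha f^\beta\big)
+\tfrac12\,f_\beta f_\lambda\,\partial_\alpha g^{\beta\lambda}. \label{Jform}
\end{equation}
Only its latitude and radial components enter the divergence.

For the latitude components the first term of (\ref{Jform}) is absent. In (\ref{inv}) the relevant dependence on the latitudes is through $1/\mu_i^2$ and $1/F$, and with (\ref{norm}) we obtain
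$$
J_{\rm lat}=-\sum_i\frac{L_i^2-a_i^2S/F}{r^2+a_i^2}\;\mu_i\,d\mu_i .
$$
This expression is algebraic in the unknowns. We can therefore prescribe it, and so remove all angular derivatives from the problem. We fix a constant $w>0$, introduce a single unknown $\tau>0$, and set
\begin{equation}
E=\sqrt{\tau^2+w(1-\mu_0^2)-1},\qquad L_i=\sqrt{a_i^2\tau^2+w(r^2+a_i^2)}. \label{EL}
\end{equation}
Then $S=F\tau^2$, and
\begin{equation}
J_{\rm lat}=-w\sum_i\mu_i\,d\mu_i=\tfrac12\,w\,d(\mu_0^2). \label{Jlat}
\end{equation}
In terms of $y=Ff^r=N\zeta-p$ and $B=F^2\tau^2-p^2$, the normalization gives
\begin{equation}
y^2=p^2+NB,\qquad U\equiv\frac{hy^2}{F}=hF\tau^2-\frac{2MrB}{F}. \label{U}
\end{equation}

The radial component is most easily found in Boyer--Lindquist coordinates, at points where $N\ne0$. The third term of (\ref{inv}) becomes $[N\partial_r^2-(N^{-1}-1)\xi^2]/F$ and $f_r$ becomes $y/N$, while $E$, $L_i$, $J^r$ and $\sqrt{-g}$ are unchanged. With a prime for $\partial_r$, Eq.~(\ref{Jform}) gives
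$$
J_r=\frac1{hF}\Big(\frac{hy^2}{N}\Big)'+\frac{N'(y^2+p^2)}{2FN^2}-\frac{1-N}{FN}\,p\,\tilde p
-F'\tau^2-\frac{w(F-\mu_0^2)}{r},
$$
where $\tilde p=\sum_i2ra_i\mu_i^2L_i/(r^2+a_i^2)^2$ is the derivative of $p$ at fixed $E$ and $L_i$. We multiply by $hN$ and use
$$
\frac{(hy^2)'}F=U'+\frac{2Mr\,p^2F'}{F^2}+hNF'\tau^2 .
$$
The terms $hNF'\tau^2$ cancel, and
\begin{gather}
hFJ^r=U'-\frac{wh(F-\mu_0^2)}{r}-{\cal R}, \label{Jr}\\
{\cal R}=\frac{hN'B}{2F}-\frac{2Mr\,p}{F}\Big(\frac{pF'}{F}-\tilde p\Big)-2Mw(F-\mu_0^2). \label{R}
\end{gather}

For odd $D$ the current (\ref{Jlat}) vanishes, and $\nabla_\alpha J^\alpha=0$ says that $hFJ^r$ is independent of $r$. For even $D$ we need $\Box\mu_0^2$, which is the same as in flat space. There $r\mu_0$ is a Cartesian coordinate, so that
$$
2=\Box(r^2\mu_0^2)=r^2\,\Box\mu_0^2+\frac{2\mu_0^2\,(rh)'}{hF}.
$$
Since $hF=\mu_0^2h+r^2\sum_i\mu_i^2\Pi_i$ and $h'=2r\sum_i\Pi_i$, the conservation law becomes
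$$
(hFJ^r)'=-\tfrac12\,w\,hF\,\Box\mu_0^2=w\sum_i(2\mu_0^2-\mu_i^2)\,\Pi_i .
$$
Integrating once and inserting (\ref{Jr}), we arrive in every dimension at
\begin{equation}
U'=C+wH+{\cal R}. \label{ODE}
\end{equation}
Here $C$ is an arbitrary function of the $\mu_i^2$ and, with $\hat\Pi_i=\int_0^r\Pi_i\,dr$,
\begin{equation}
H=\begin{cases}
\sum_i\big[\,2\mu_0^2\,\hat\Pi_i+\mu_i^2\,(r\Pi_i-\hat\Pi_i)\big],& D\text{ even},\\[3pt]
\sum_i\mu_i^2\,\Pi_i,& D\text{ odd}.
\end{cases} \label{H}
\end{equation}
For the Kerr metric $H=2r\cos^2\theta$.

The quantities $U$ and ${\cal R}$ are explicit algebraic functions of $r$, $\mu_i^2$ and $\tau$. Hence (\ref{ODE}) is a first order ordinary differential equation for $\tau$ on each radial line. The function $H$ is non-negative, because $\Pi_i$ is non-decreasing, and this sign is what will keep the hair real.

\section{The analysis of the solutions}

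The formulae of sec.~3 determine the squares of the components of $f$. It remains to find out when the square roots are real and smooth.

\subsection{The static hair at the horizon}

Where $u>\max(0,N)$, a solution of $f^\alpha f_\alpha=1$ in the coordinates (\ref{warp}) is
\begin{equation}
f=\sqrt u\;\partial_\sigma+\frac{1}{\sqrt u+\sqrt{u-N}}\;\partial_v . \label{freg}
\end{equation}
It is real and smooth, also at $N=0$. The static component $f^t=-\sqrt{u-N}/N$ has a pole only because the coordinate $t$ is singular there. This answers the question raised in \cite{KKP1,KKP2}: with the relative sign chosen as in (\ref{freg}), the hair is regular on the future horizon. The opposite sign gives the time-reversed solution.

Conversely, a real hair must have $u\ge0$ and $f_v^2=u-N\ge0$. In view of (\ref{u}), {\em a solution (\ref{sol}) has real hair everywhere, for some choice of $A$, if and only if the two functions}
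\begin{equation}
\Phi\qquad\text{\em and}\qquad \Psi=\Phi+r^nN/\sigma \label{crit}
\end{equation}
{\em are bounded above.} Any smooth $A(x)<-\sup_\sigma\max(\Phi,\Psi)$ will then do.

Below, each solution is taken on the maximal interval where $\sigma>0$ and $r>0$. We call it a black hole if $N$ has a simple zero and if, at one end of the interval, $r\to\infty$ with $N>0$.

\subsection{Black-hole metric and hair in $D=4$}

Here $Q_0=0$, $\kappa=2\alpha_1\alpha_2$ and $\delta=\sqrt{1+\kappa^2}>1$. A horizon requires $k_1k_2<0$. Up to additive constants,
\begin{align}
\Phi&=\frac{1-\alpha_2}{2\alpha_2}\,c_1k_1\sigma^\delta+\frac{1-\alpha_1}{2\alpha_1}\,c_2k_2\sigma^{-\delta}-\frac{k(x)\,\sigma}{\kappa},\nonumber\\
\Psi&=\frac{1+\alpha_2}{2\alpha_2}\,c_1k_1\sigma^\delta+\frac{1+\alpha_1}{2\alpha_1}\,c_2k_2\sigma^{-\delta}-\frac{k(x)\,\sigma}{\kappa}. \label{PhiPsi}
\end{align}
The signs of the coefficients follow from (\ref{roots}).

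Case I. Let $\kappa>0$. The far region lies at $\sigma\to\infty$, so that $k_1>0>k_2$. If $c_1>0$, then $\Phi\to+\infty$ there. If $c_1=0$, then $c_2>0$ and $\Phi\to+\infty$ as $\sigma\to0$. The hair is therefore never real everywhere. For $c_1=0$ and $k(x)\ge0$ it can still be made real down to any given $\sigma>0$.

Case II. Let $\kappa<0$. A far region at $\sigma\to0$ would need $c_2>0$ and $k_2>0$, and then $\Phi\to+\infty$. So the far region must lie at $\sigma\to\infty$, with $c_1>0$ and $k_1>0>k_2$. At the other end both functions are bounded above: if $c_2<0$ that end is at a positive $\sigma$, and otherwise $c_2k_2\le0$. As $\sigma\to\infty$ we have $\Phi\to-\infty$. The function $\Psi$ is bounded above exactly when $\alpha_2>-1$, or when $\alpha_2=-1$ and $k\le0$. The value $\alpha_2=-1$ corresponds to $\kappa=-4/3$.

We conclude that {\em in four dimensions, black holes of the form (\ref{warp}) with non-constant $\sigma$ and everywhere real spacelike hair exist if and only if $-4/3\le\kappa<0$. For $\kappa>-4/3$ the horizon can be any closed Riemannian surface. For $\kappa=-4/3$ it can be any such surface of non-positive curvature.}

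The simplest of these solutions have $c_1=1$ and $c_2=0$:
\begin{gather}
r=\sigma^{\alpha_1},\qquad N=k_1\,\sigma^{1-2\alpha_1}\big(\sigma^\delta-\sigma_H^\delta\big),\nonumber\\
u=\sigma^{1-2\alpha_1}\Big[\tilde A(x)+\frac{k(x)\,\sigma}{\kappa}-\frac{1-\alpha_2}{2\alpha_2}\,k_1\sigma^\delta\Big], \label{simple}
\end{gather}
with $k_1>0$ and with $\tilde A$ any sufficiently large function on $\Sigma$. The independent frame components of the Riemann tensor are, up to signs,
$$
\frac{N''}2,\qquad \frac{N'r'}{2r},\qquad \frac{N'r'}{2r}+\frac{Nr''}{r},\qquad \frac{k-Nr'^2}{r^2},
$$
and the Kretschmann scalar is a positive combination of their squares. They are finite for $\sigma>0$ and decay as $O(\sigma^{-2-\kappa})+O(r^{-2})$. The first one diverges like $\sigma^{-1-2\alpha_1}$ as $\sigma\to0$. For $\sigma<\sigma_H$ the function $\sigma$ decreases along future directed causal curves. Thus $\sigma=\sigma_H$ is an event horizon enclosing a curvature singularity.

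For $\kappa>0$ the metric (\ref{simple}) has the same properties, and it carries a real {\em timelike} hair. The action (\ref{action}) and the field equations then hold with $f^\alpha f^\beta$ replaced by $-f^\alpha f^\beta$, so that $u=-(f^\sigma)^2$. The vector
$$
f=\sqrt{-u}\;\partial_\sigma-\frac{1}{\sqrt{-u}+\sqrt{N-u}}\;\partial_v
$$
is real and smooth where $u<\min(0,N)$. Since now $0<\alpha_2<1$ and $\delta>1$, this inequality holds everywhere if $\tilde A$ is sufficiently negative. So if timelike $V^\alpha$ is admitted, horizons of arbitrary shape with real hair occur also for $\kappa=1$.

\subsection{The static hair in $D\ge5$}

Let $\kappa>0$, so that the far region is at $\sigma\to\infty$. We first exclude $c_1>0$. If $k\ne0$, the term $Q_0$ dominates at infinity, and $N\sim{\rm const}\cdot\sigma^{2-2\alpha_1}$ with a constant of the sign of $k$. Hence $k>0$ and $N$ decreases. By (\ref{Zp}), $Z'$ is positive and of order $\sigma^{(n-2)\alpha_1-1}$, so $\Phi\to+\infty$. If $k=0$, a black hole needs $k_1>0$, and $\Phi$ grows like $+\sigma^\delta$.

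So $r=c_2\sigma^{\alpha_2}$. Eqs.~(\ref{Qeq}), (\ref{u}) and (\ref{Zp}) then give
\begin{align}
N&=N_0\,\sigma^{2-2\alpha_2}+N_1\,\sigma^{1-n\alpha_2}+N_2\,\sigma^{1-n\alpha_2-\delta},\nonumber\\
u&=\frac{1-\alpha_2}{(n-2)\alpha_2}\,N_0\,\sigma^{2-2\alpha_2}+\tilde A(x)\,\sigma^{1-n\alpha_2}
+\frac{\delta+n\alpha_2-1}{2(1+\delta)}\,N_2\,\sigma^{1-n\alpha_2-\delta}, \label{high}
\end{align}
where $N_1$, $N_2$ and $\tilde A(x)$ are free and
$$
N_0=\frac{(n-1)(n-2)\,k}{c_2^2\,[1+(n-2)\alpha_2]\,[1+(n-2)\alpha_2+\delta]} .
$$
By (\ref{roots}), the first fraction in $u$ exceeds $1$ and the second lies between $0$ and $1/2$. As $\sigma\to0$, the condition $u\ge0$ requires $N_2\ge0$, while $u\ge N$ requires $N_2\le0$. Hence $N_2=0$. The solution is then a black hole exactly when $N_0>0>N_1$. Finally, $u\ge0$ near $\sigma=0$ requires $\tilde A\ge0$, and this implies $u>\max(0,N)$ everywhere.

We conclude that {\em for $D\ge5$ and $\kappa>0$, the black holes of the form (\ref{warp}) with non-constant $\sigma$ and everywhere real hair are exactly the solutions (\ref{high}) with $N_2=0$, $N_1<0$ and $\tilde A(x)\ge0$, over an Einstein manifold of positive curvature.} In particular, the special family with real hair found in \cite{KKP2} is the only spherically symmetric one.

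\subsection{The hair of the rotating black holes}

We now show that (\ref{ODE}) has global solutions for which (\ref{ans}) is real and analytic. We take $w=4n$ and work in the region $r>r_0$. Here $r_0=0$, except when $D$ is odd and all $a_i$ are non-zero. In that case we take any $r_0\in(0,1)$; since $N\to1$ as $r\to0$, it may be chosen below all horizons. In either case $h$ is bounded for $r_0<r\le1$.

The first step is to bound ${\cal R}$ independently of the size of the hair. Put $X=hF\tau^2$, and let $\Omega$ be the set of $(r,\mu,\tau)$ with $r>r_0$, $X\ge1$ and $E\ge1$. From (\ref{ans}) and (\ref{EL}),
$$
q\equiv p-F\tau=(E-\tau)-\sum_iq_i,\qquad
q_i=\frac{a_i\mu_i^2(L_i-a_i\tau)}{r^2+a_i^2}=\frac{w\,a_i\mu_i^2}{L_i+a_i\tau}\ge0 .
$$
We have $|E^2-\tau^2|\le w$, $L_i\ge a_i\tau$ and $L_i\ge\sqrt w\,a_i$. Therefore $\bar q=|E-\tau|+\sum_iq_i$ satisfies
\begin{equation}
|q|\le\bar q\le\min\big(2w/\tau,\ 2\sqrt w\,\big). \label{q1}
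\end{equation}
Further, $\partial_\tau(E-\tau)=-(E-\tau)/E$ and $\partial_\tau q_i=-a_iq_i/L_i$. On $\Omega$ we have $\tau^2\le E^2+1\le2E^2$, whence
\begin{equation}
\tau\,|\partial_\tau q|\le\sqrt2\;\bar q. \label{q2}
\end{equation}
The ratio $\bar q^{\,2}/F$ is bounded on $\Omega$. For $r\le1$ it is at most $4w^2/F\tau^2\le4w^2h$, and for $r\ge1$ it is at most $4w/F\le4w(1+\max_ia_i^2)$.

The ingredients of (\ref{U}) and (\ref{R}) can be written as
$$
\frac BF=-2\tau q-\frac{q^2}F,\qquad
\frac{pF'}F-\tilde p=\frac{qF'}{F}-\sum_i\frac{2r\,q_i}{r^2+a_i^2}.
$$
By (\ref{q1}) and (\ref{q2}), both $B/F$ and $\tau\partial_\tau(B/F)$ are bounded on $\Omega$. Since $0\le F'/F\le2/r$, the second expression is at most $4\bar q/r$ in modulus. The middle term of (\ref{R}) is therefore at most $8M(\tau\bar q+\bar q^{\,2}/F)$ in modulus. Also $hN'=2M(rh'/h-1)$ is bounded, and $0\le F-\mu_0^2\le1$. It follows that there is a constant $K\ge4wM$, depending only on $D$, $M$, $a_i$ and $r_0$, such that on $\Omega$
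\begin{equation}
|{\cal R}|\le K,\qquad |U-X|\le Kr,\qquad \tau\,|\partial_\tau(U-X)|\le Kr. \label{K}
\end{equation}

The second step is to use $U$ as the unknown. Let
$$
X_*(r,\mu)=\max\big\{1+Kr,\ \ hF\,[\,2-w(1-\mu_0^2)\,]\big\}.
$$
The set $X\ge X_*$ lies in $\Omega$, and on it $\tau\partial_\tau U\ge2X-Kr>0$. By (\ref{K}), every value
\begin{equation}
U>X_*+Kr \label{dom}
\end{equation}
is taken at exactly one $\tau$ with $X>X_*$, and this $\tau$ is an analytic function of $r$, $\mu_i^2$ and $U$. On the domain (\ref{dom}), Eq.~(\ref{ODE}) is thus a differential equation for $U$ with an analytic right-hand side, in which $|{\cal R}|\le K$.

The third step is to show that the solution never leaves this domain. The second entry of $X_*$ can be positive only if $D$ is even and $\mu_0^2>1/2$, and it is then at most $2h=2r^n+O(r^{n-2})$. In that case $m=n/2$ and $\Pi_i\ge r^{n-2}$, so (\ref{H}) gives
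$$
w\int_0^rH\,dr\ \ge\ \frac{w\,\mu_0^2\,r^n}{n-1}\ \ge\ \frac{2n}{n-1}\,r^n .
$$
Consequently there is a constant $K'$ such that, in all cases,
\begin{equation}
X_*\le K'+Kr+w\int_0^rH\,dr. \label{Xs}
\end{equation}
Choose any two analytic functions $C\ge3K$ and $U_0\ge K+K'+1$ of the $\mu_i^2$, and write
\begin{equation}
U=U_0+Cr+w\int_0^rH\,dr+Y,\qquad Y'={\cal R},\qquad Y|_{r=1}=0. \label{Y}
\end{equation}
As long as the solution exists, $|Y|\le K(1+r)$. Together with (\ref{Xs}) this yields $U\ge X_*+Kr+1$. On every compact interval of $r$ the solution therefore stays in a compact subset of the domain (\ref{dom}), and so it extends to all $r>r_0$. By analytic dependence on parameters, $U$ and $\tau$ are analytic in $r$ and the $\mu_i^2$.

It remains to recover $f$. The functions $E\ge1$ and $L_i>0$ are real and analytic. Since $U>0$, so is $y=-\sqrt{FU/h}$. The relation $y=N\zeta-p$ and Eq.~(\ref{U}) give
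\begin{equation}
\zeta=\frac{y+p}{N}=\frac{B}{y-p}, \label{zeta}
\end{equation}
which solves (\ref{norm}). The first form is analytic off the horizons. On a horizon $h=2Mr$, so $F\tau^2=X/h>K/2M\ge2w$, and (\ref{q1}) shows that $p\ge F\tau-2w/\tau>0$. Then $y-p<0$, and the second form is analytic near the horizon, whether or not the zero of $N$ is simple.

The functions $\mu_i^2$ and the one-forms $\mu_i^2d\phi_i$ are analytic on the sphere, so $f$ is regular on the rotation axes too. Eq.~(\ref{stealth}) was verified away from the horizons and the axes, and it holds on them by continuity. At large $r$, Eq.~(\ref{Y}) gives $U=O(r^n)$. Hence $\tau$, $E$, $L_i/r$ and $\zeta$ are bounded, and so are the Cartesian components of $f$.

We have proved the main result. {\em For every $D\ge4$, every $\kappa$, every $M>0$ and all rotation parameters, the Myers--Perry metric (\ref{MP}) solves the field equations of (\ref{action}) together with a real spacelike field $V^\alpha$ of constant length. This field is invariant under $\partial_t$ and all $\partial_{\phi_i}$, is bounded at infinity, and is analytic in the whole region $r>r_0$, horizons and axes included. It depends on two free functions $C$ and $U_0$ of the latitudes. For the Kerr metric, and in all even dimensions, $r_0=0$.}

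Without rotation there is also a solution in closed form. In Painlev\'e--Gullstrand coordinates the Schwarzschild--Tangherlini metric is
$$
ds^2=-dt^2+\sum_{j=1}^{D-1}(dx^j+\beta^jdt)^2,\qquad \beta^j=\sqrt{2M}\;r^{-(n+1)/2}\,x^j ,
$$
and $\sqrt{-g}=1$. Let $z=r\cos\theta$ be one of the $x^j$, and take the unit vector $f=\partial_z$. It is divergence-free, so $J^\alpha=\Gamma^\alpha_{zz}=g^{\alpha t}\,\partial_z\beta^z$, and
$$
J^j=\frac{2M}{r^n}\Big(1-\frac{n+1}2\cos^2\theta\Big)\frac{x^j}{r}.
$$
This current is conserved. A constant vector in these coordinates is therefore a real hair on the whole region $r>0$, in every dimension $D\ge4$.

\section{Conclusions and outlook}

The imaginary hair found in \cite{KKP1,KKP2} is not forced by four dimensions. Once $V^\alpha$ is allowed to have azimuthal components, every Kerr and Myers--Perry black hole carries a real hair which is analytic across the future horizon. This holds in particular at the geometrical value $\kappa=1$.

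For hair that acts back on the metric we have obtained all static black holes of warped product form. In $D\ge5$, for $\kappa>0$, those with real hair are listed completely in sec.~4.3. In $D=4$ the field equations leave the geometry and the topology of the horizon free, since the curvature of the horizon is absorbed pointwise by the hair. In this class the obstruction of \cite{KKP1} persists for spacelike hair at every $\kappa>0$. It disappears for $-4/3\le\kappa<0$, and for timelike hair at $\kappa>0$.

Several questions remain. Our rotating solutions have constant $V^2$, and we do not know whether there are rotating ones which deform the metric. Nor do we know whether, outside the class (\ref{warp}), a four-dimensional black hole with $\kappa>0$ can have real spacelike hair of varying length. The hair of sec.~4.4 does not approach a constant vector at infinity, although the closed-form solution shows that this is possible without rotation. We have established regularity on the future horizon only, and we have not studied stability. The free functions in both families suggest that the initial value problem of the model is degenerate, and this should be understood before stability is addressed.

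\end{document}
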